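\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Schulze--Tanigawa Theorem\\ on Symmetric Bar-Joint Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schulze and Tanigawa determined the rank of the rigidity matrix of a plane bar-joint framework that is as generic as a reflection, a half-turn or a three-fold rotation allows. We give a short proof of their theorem which treats the three groups, and all blocks of the rigidity matrix, by one argument. The proof is self-contained linear algebra. It needs no inductive graph constructions, no matroid union or Dilworth truncation, and not even Laman's theorem. Its main step is to multiply a self-stress by the angular velocities of the bars, which produces another self-stress.
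\end{abstract}

\section{Introduction}

A bar-joint framework in the plane consists of a graph $G$ and a point $p_v$ for each vertex $v$, the edges being viewed as stiff bars hinged at these points. It is infinitesimally rigid if every choice of joint velocities that preserves the bar lengths to first order comes from a rigid motion of the plane. For generic points this depends only on $G$. By the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}, the bars then impose independent constraints exactly when $|F|\le 2|V(F)|-3$ for every nonempty edge set $F$.

A symmetric framework is not generic, and two questions arise. Under \emph{forced} symmetry only symmetric velocities are allowed, while under \emph{incidental} symmetry all velocities are. The rigidity matrix splits into blocks indexed by the irreducible representations of the group \cite{KG,OP,Sblock}. The first question concerns one block, described by the orbit rigidity matrix of Schulze and Whiteley \cite{SW}, and the second concerns all of them.

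For a reflection or a rotation, the first question was answered by Malestein and Theran \cite{MT} and by Jord\'an, Kaszanitzky and Tanigawa \cite{JKT}. Schulze and Tanigawa \cite{ST} answered the second for the reflection group $\cC_s$ and the rotation groups $\cC_2$ and $\cC_3$, acting freely on the vertices. They showed that each block is governed by a sparsity count on the group-labeled quotient graph. Their proof takes from \cite{JKT} a construction of the sparse gain graphs by three Henneberg-type moves, and checks that the moves preserve independence. The later extensions by La Porta and Schulze \cite{LS1,LS2} are also inductive.

There are non-inductive proofs for forced rotational symmetry. Tanigawa \cite{Tan} follows Lov\'asz and Yemini \cite{LY} in using Lov\'asz's theorem on Dilworth truncations. Bernstein \cite{Ber} uses a theorem on Hadamard products of linear spaces, proved by tropical geometry, which Antolini, Dewar and Tanigawa \cite{ADT} have since derived from Lov\'asz's theorem. In addition, Clinch, Nixon, Schulze and Whiteley \cite{CNSW} showed that results can be transferred projectively between $\cC_s$ and $\cC_2$.

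In this paper we prove the theorem of Schulze and Tanigawa (Theorems~\ref{thm:block}, \ref{thm:reflection} and~\ref{thm:rotation}) without any of these tools. The idea is easiest to see when there is no symmetry. A minimal dependent generic framework has a self-stress $\omega$, unique up to scale. Let $m$ be an infinitesimal motion, under which the bar $e$ turns with angular velocity $t_e$. Genericity forces $\omega$ to be in equilibrium on $m$ as well as on $p$, and this says that $(\omega_et_e)$ is again a self-stress. So $t$ is constant and $m$ is trivial. The graph therefore has $2|V|-2$ edges, and Laman's theorem follows.

With symmetry, $\omega t$ may belong to a different block from $\omega$. The remedy is to replace $t_e$ by another coordinate of the infinitesimal isometry that carries the bar $e$. A suitable coordinate exists whenever the block contains a trivial motion, and for $\cC_s$, $\cC_2$ and $\cC_3$ every block does.

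Several ingredients are old. The orbit matrices are those of \cite{ST}, and Lemma~\ref{lem:maxrank} goes back to Flanders \cite{Fla}. The equilibrium of $\omega$ on $m$ is an infinitesimal form of Connelly's observation \cite{Con} that a self-stress of a generic framework is shared by all frameworks with the same bar lengths. Describing a motion by the isometries of the individual bars is classical \cite{CW}, as is turning the velocities through a right angle \cite{Whi}. What we have not seen elsewhere is their combination in Lemma~\ref{lem:circuit}.

Sections~\ref{sec:rigidity}--\ref{sec:sparsity} set up notation and prove the few standard facts we need. Section~\ref{sec:main} contains the proof, and Section~\ref{sec:ext} records what it gives for other groups.

\section{Rigidity of bar-joint frameworks}\label{sec:rigidity}

A \emph{framework} $(G,p)$ is a finite graph $G$, possibly with parallel edges, and a map $p:V(G)\to\R^2$ with $p_u\ne p_v$ for every edge $uv$. We allow velocities and stresses to be complex, which does not affect ranks. The inner product is extended \emph{bilinearly} to $\C^2$, and $\langle f,g\rangle=\sum_v\langle f_v,g_v\rangle$ for $f,g:V(G)\to\C^2$. The \emph{rigidity matrix} $R(G,p)$ represents the linear map
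\[
 m\longmapsto\big(\langle p_u-p_v,\;m_u-m_v\rangle\big)_{uv\in E(G)},\qquad m:V(G)\to\C^2 .
\]
The elements of its kernel are the (infinitesimal) \emph{motions} of $(G,p)$.

Let $J$ be the rotation by $\pi/2$, and let
\[
 T=\{\,x\mapsto tJx+c\;:\;t\in\C,\ c\in\C^2\,\}
\]
be the three-dimensional space of infinitesimal isometries. An element of $T$ is determined by its values at two distinct points. A motion is \emph{trivial} if it equals $S\circ p$ for some $S\in T$, and $(G,p)$ is \emph{infinitesimally rigid} if all its motions are trivial. For $|V(G)|\ge2$ this means that $\rank R(G,p)=2|V(G)|-3$.

For $\omega:E(G)\to\C$ and $f:V(G)\to\C^2$ put
\[
 (L_\omega f)_u=\sum_{e=uv}\omega_e\,(f_u-f_v),
\]
the sum being over the edges at $u$. We call $\omega$ a \emph{self-stress} if $L_\omega p=0$. Collecting terms at each vertex gives
\begin{equation}\label{eq:laplace}
 \sum_{e=uv\in E(G)}\omega_e\langle f_u-f_v,\;g_u-g_v\rangle=\langle L_\omega f,g\rangle=\langle f,L_\omega g\rangle .
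\end{equation}

\begin{lemma}\label{lem:maxrank}
Let $A$ and $B$ be complex matrices with $\rank(A+\varepsilon B)\le\rank A$ for all real $\varepsilon$. If $\omega^{\top}A=0$ and $Am=0$, then $\omega^{\top}Bm=0$.
\end{lemma}

\begin{proof}
Change bases so that $A=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. Then $\omega$ and $m$ vanish in their first $r$ coordinates. For $i,j>r$, the minor of $A+\varepsilon B$ with rows $1,\dots,r,i$ and columns $1,\dots,r,j$ is $\varepsilon B_{ij}+O(\varepsilon^2)$. It vanishes for all real $\varepsilon$, so $B_{ij}=0$.
\end{proof}

\section{Symmetric frameworks and orbit rigidity matrices}\label{sec:symmetric}

Throughout, $\Gamma$ is a finite Abelian group of orthogonal maps of $\R^2$. Its irreducible representations are the characters $\rho:\Gamma\to\C\setminus\{0\}$. When $\Gamma$ is cyclic of order $k$, we write $\rho_j$ for the character sending a fixed generator to $e^{2\pi ij/k}$.

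\subsection{Gain graphs and symmetric frameworks}

A \emph{gain graph} $(H,\psi)$ is a finite directed multigraph $H$ with a map $\psi:E(H)\to\Gamma$ such that no loop has gain $id$. Its \emph{covering graph} $G$ has the vertices $\gamma v$ and the edges $\gamma e$, for $\gamma\in\Gamma$, $v\in V(H)$ and $e\in E(H)$. If $e=(u,v)$, then $\gamma e$ joins $\gamma u$ to $\gamma\psi(e)v$. We identify $v$ with $id\,v$ and $e$ with $id\,e$. The group acts freely on both $V(G)$ and $E(G)$.

Every simple graph on which $\Gamma$ acts, freely on the vertices, arises in this way from its \emph{quotient gain graph}, except that an edge whose ends are exchanged by a group element appears twice in the cover. Doubling an edge changes neither the motions nor the rank of the rigidity matrix. So we lose nothing by taking $G$ to be a covering graph, and edges fixed by a symmetry will need no separate treatment.

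Let $P$ be the real vector space of maps $p:V(G)\to\R^2$ with $p_{\gamma v}=\gamma p_v$ for all $\gamma$ and $v$. Such a map is given by an arbitrary choice of $p_v$ for $v\in V(H)$. A framework $(G,p)$ with $p\in P$ is \emph{$\Gamma$-regular} if $p$ maximizes $\rank R(G,p)$ over $P$. This includes the $\Gamma$-generic frameworks of \cite{ST}.

\subsection{Block-diagonalization}

A map $m:V(G)\to\C^2$ is \emph{$\rho$-symmetric} if
\begin{equation}\label{eq:sym}
 m_{\gamma v}=\rho(\gamma)\,\gamma m_v\qquad\text{for all }\gamma\in\Gamma,\ v\in V(G).
\end{equation}
These maps form a space $M_\rho$, on which the values $m_v$ with $v\in V(H)$ serve as coordinates. The \emph{orbit rigidity matrix} $O_\rho(H,\psi,p)$ is obtained by restricting $R(G,p)$ to $M_\rho$ and keeping the rows of $E(H)$. It has $2|V(H)|$ columns and is linear in $p\in P$. Its row for $e=(u,v)$, with $\gamma=\psi(e)$, is the form
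\[
 m\longmapsto\langle p_u-\gamma p_v,\;m_u-\rho(\gamma)\gamma m_v\rangle .
\]
For $\rho=\rho_j$ this is the matrix $O_j$ of \cite{ST}.

\begin{proposition}\label{prop:blocks}
The kernel of $O_\rho(H,\psi,p)$ is the space of $\rho$-symmetric motions, and
\[
 \rank R(G,p)=\sum_\rho\rank O_\rho(H,\psi,p).
\]
If $(G,p)$ is $\Gamma$-regular, then $p$ maximizes each summand over $P$.
\end{proposition}

\begin{proof}
The $M_\rho$ are the joint eigenspaces of the operators $m\mapsto(\gamma^{-1}m_{\gamma v})_v$, which form a representation of $\Gamma$. So $(\C^2)^{V(G)}$ is their direct sum. For $m\in M_\rho$, the vector $y=R(G,p)m$ satisfies $y_{\gamma e}=\rho(\gamma)y_e$. Hence $y$ is determined by its entries on $E(H)$, and the images of the $M_\rho$ lie in distinct eigenspaces of $\C^{E(G)}$. This proves the first two claims. Each summand is maximal outside the zero set of a nonzero polynomial on $P$, so some point maximizes them all, and the last claim follows.
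\end{proof}

\subsection{Symmetric stresses and trivial motions}

Given $\rho$, we extend each $\omega\in\C^{E(H)}$ to $E(G)$ by the rule $\omega_{\gamma e}=\overline{\rho(\gamma)}\,\omega_e$.

\begin{lemma}\label{lem:stress}
Let $\omega\in\C^{E(H)}$, $p\in P$ and $m\in M_\rho$.
\begin{itemize}
\item[(a)] $\omega^{\top}O_\rho(H,\psi,p)=0$ if and only if $L_\omega p=0$.
\item[(b)] If $\omega^{\top}O_\rho(H,\psi,q)\,m=0$ for all $q\in P$, then $L_\omega m=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in P$ and $g\in M_\rho$, the summand in \eqref{eq:laplace} is constant on each edge orbit, so
\[
 |\Gamma|\;\omega^{\top}O_\rho(H,\psi,f)\,g=\langle L_\omega f,g\rangle=\langle f,L_\omega g\rangle .
\]
Since $L_\omega p$ is $\bar\rho$-symmetric, we may take $f=p$ and $g=\overline{L_\omega p}$, which gives the nontrivial half of (a). Since $(L_\omega m)_{\gamma v}=\gamma(L_\omega m)_v$, we may take $g=m$ and let $f$ be the real or the imaginary part of $L_\omega m$, which gives (b).
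\end{proof}

The group acts on $T$ by $S^\gamma(x)=\gamma^{-1}S(\gamma x)$, and $T$ is the direct sum of the spaces
\[
 T_\rho=\{S\in T: S^\gamma=\rho(\gamma)S\text{ for all }\gamma\in\Gamma\}.
\]
The rotation $x\mapsto Jx$ belongs to the character $\det$, and $\gamma$ acts on the translations as $\gamma^{-1}$ acts on $\C^2$. This gives Table~\ref{tab:dim}. Note that all its entries are positive.

\begin{table}[htp]
\centering
\begin{tabular}{c||c|c||c|c|c}
$\Gamma$ & rotation & translations & $\dim T_{\rho_0}$ & $\dim T_{\rho_1}$ & $\dim T_{\rho_2}$\\\hline\hline
$\cC_s$ & $\rho_1$ & $\rho_0,\ \rho_1$ & 1 & 2 & \\\hline
$\cC_2$ & $\rho_0$ & $\rho_1,\ \rho_1$ & 1 & 2 & \\\hline
$\cC_3$ & $\rho_0$ & $\rho_1,\ \rho_2$ & 1 & 1 & 1
\end{tabular}
\caption{The characters of the trivial motions.}\label{tab:dim}
\end{table}

\section{Gain-sparsity}\label{sec:sparsity}

The \emph{gain} of a walk in $H$ is the product of the gains of its edges, inverted on edges traversed backwards. A set $F\subseteq E(H)$ is \emph{balanced} if all its cycles, or equivalently all its closed walks, have gain $id$. We write $V(F)$ for the set of ends of its edges.

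\begin{definition}
Let $\ell\in\{1,2\}$. An edge set is \emph{$(2,3,\ell)$-gain-sparse} if each nonempty subset $F$ satisfies $|F|\le2|V(F)|-\ell$, and also $|F|\le 2|V(F)|-3$ when $F$ is balanced. We denote by $r_\ell(H,\psi)$ the largest size of such a set in $(H,\psi)$.
\end{definition}

These sets are the independent sets of the matroid $\mathcal{M}_{2,3,\ell}(H,\psi)$ of \cite{ST}, whose rank is thus $r_\ell(H,\psi)$. We shall not need to know in advance that they form a matroid.

For $F\subseteq E(H)$, let $G_F$ be the covering graph of the subgraph $(V(F),F)$, and let $O_\rho(F,p)$ be the orbit rigidity matrix of this subgraph. Up to zero columns, it consists of the rows of $O_\rho(H,\psi,p)$ indexed by $F$.

\begin{lemma}\label{lem:cover}
Let $F$ be nonempty and connected. Then $\Gamma$ permutes the components of $G_F$ transitively. If $F$ is balanced, each component contains exactly one vertex of each orbit. If $F$ is unbalanced and $|\Gamma|$ is prime, then $G_F$ is connected.
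\end{lemma}

\begin{proof}
For $u,v\in V(F)$, the graph $G_F$ has a walk from $u$ to $\gamma v$ exactly when $F$ has a walk from $u$ to $v$ with gain $\gamma$. So the action on components is transitive, and the stabilizer of the component of $u$ consists of the gains of the closed walks at $u$. This subgroup is trivial if $F$ is balanced. Otherwise it is nontrivial, and so equals $\Gamma$ when $|\Gamma|$ is prime.
\end{proof}

\section{Combinatorial characterizations in the plane}\label{sec:main}

Fix a character $\rho$ with $T_\rho\neq0$, and choose a nonzero linear form $\varphi$ on $T$ that vanishes on $T_\sigma$ for all $\sigma\ne\rho$. Then
\begin{equation}\label{eq:phi}
 \varphi(S^\gamma)=\rho(\gamma)\,\varphi(S)\qquad\text{for all }S\in T,\ \gamma\in\Gamma .
\end{equation}
Let $Z_u(x)=J(x-p_u)$ be the rotation about the joint $p_u$. We call $p\in P$ \emph{general} if
\begin{itemize}
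\item[(i)] $p_u\ne p_v$ for every edge $uv$ of $G$;
\item[(ii)] $p$ maximizes $\rank O_\rho(F,p)$ over $P$ for every $F\subseteq E(H)$;
\item[(iii)] $\varphi(Z_u)\ne0$ for every vertex $u$ of $G$.
\end{itemize}
Each of these finitely many requirements holds outside the zero set of a nonzero polynomial on $P$. For (iii), note that the rotations about the points of $\R^2$ span $T$, so $\varphi(Z_u)$ is a nonzero affine function of $p_u$. Hence general points exist.

\subsection{The motions of a circuit}

A \emph{circuit} is a minimal set $F\subseteq E(H)$ whose rows in $O_\rho(H,\psi,p)$ are dependent. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:circuit}
Let $p$ be general and let $F$ be a circuit. Then every $\rho$-symmetric motion $m$ of $(G_F,p)$ is trivial on each component of $G_F$.
\end{lemma}

\begin{proof}
The rows of $O_\rho(F,p)$ have a dependency $\omega$, which is nowhere zero and unique up to scale. By (ii), Lemma~\ref{lem:maxrank} applies to $A=O_\rho(F,p)$ and $B=O_\rho(F,q)$ for every $q\in P$. Lemma~\ref{lem:stress}, applied to the subgraph $(V(F),F)$, therefore gives
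\[
 L_\omega p=0\qquad\text{and}\qquad L_\omega m=0 .
\]
For each edge $e=uv$ of $G_F$, the vector $m_u-m_v$ is orthogonal to the nonzero real vector $p_u-p_v$. So $m_u-m_v=t_eJ(p_u-p_v)$ for a scalar $t_e$, which does not depend on the order of $u$ and $v$. Writing $\omega t$ for the edgewise product, we have $L_\omega m=JL_{\omega t}\,p$, and hence
\[
 L_{\omega t}\,p=0 .
\]

Let $S_e$ be the unique element of $T$ that agrees with $m$ at both ends of $e$, and put $f_e=\varphi(S_e)$. For either end $u$ of $e$, regarding $m_u$ as a translation, we have
\begin{equation}\label{eq:local}
 S_e=m_u+t_eZ_u\qquad\text{and}\qquad f_e=\varphi(m_u)+t_e\,\varphi(Z_u).
\end{equation}
Thus $\omega f$ is a self-stress, because at every vertex $u$
\[
 (L_{\omega f}\,p)_u=\varphi(m_u)\,(L_\omega p)_u+\varphi(Z_u)\,(L_{\omega t}\,p)_u=0 .
\]
By \eqref{eq:sym}, the isometries $(S_{\gamma e})^\gamma$ and $\rho(\gamma)S_e$ agree at both ends of $e$, so they are equal. Now \eqref{eq:phi} gives $f_{\gamma e}=f_e$. Hence $\omega f$ obeys the same extension rule as $\omega$, and by Lemma~\ref{lem:stress}(a) it is another dependency of the rows of $O_\rho(F,p)$. It is therefore a multiple of $\omega$, which means that $f$ is constant.

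By (iii) and \eqref{eq:local}, all edges at a vertex $u$ now have the same $t_e$, and so the same $S_e$. Thus $S_e$ is constant on each component of $G_F$.
\end{proof}

\subsection{The rank of each block}

\begin{theorem}[Schulze and Tanigawa \cite{ST}; \cite{MT,JKT} for $\rho=\rho_0$]\label{thm:block}
Let $\Gamma$ be $\cC_s$, $\cC_2$ or $\cC_3$, and let $(G,p)$ be a $\Gamma$-regular framework with quotient gain graph $(H,\psi)$. Let $\rho$ be a character of $\Gamma$ and let $\ell=\dim T_\rho$. Then
\[
 \rank O_\rho(H,\psi,p)=r_\ell(H,\psi).
\]
In particular, the rows of $O_\rho(H,\psi,p)$ are independent if and only if $E(H)$ is $(2,3,\ell)$-gain-sparse.
\end{theorem}

\begin{proof}
By Table~\ref{tab:dim} we have $\ell\in\{1,2\}$, and by Proposition~\ref{prop:blocks} we may replace $p$ by a general point. We show that a set of rows is then independent if and only if it is $(2,3,\ell)$-gain-sparse.

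For a nonempty connected $F\subseteq E(H)$, let $d(F)$ be the dimension of the space of $\rho$-symmetric motions of $(G_F,p)$ that are trivial on each component. We compute it from Lemma~\ref{lem:cover}. If $F$ is balanced, such a motion is given by an arbitrary trivial motion of one component, so $d(F)=3$. If $F$ is unbalanced, then $G_F$ is connected, and $S\circ p$ is $\rho$-symmetric exactly when $S\in T_\rho$, so $d(F)=\ell$. In either case
\begin{equation}\label{eq:count}
 \rank O_\rho(F,p)\le 2|V(F)|-d(F),
\end{equation}
and by Lemma~\ref{lem:circuit} equality holds when $F$ is a circuit.

In an independent set, every nonempty connected subset $F$ has $|F|\le2|V(F)|-d(F)$ by \eqref{eq:count}. Summing over components gives gain-sparsity. A dependent set contains a circuit $F$, which is connected because rows from different components use disjoint columns. Then
\[
 |F|=\rank O_\rho(F,p)+1=2|V(F)|-d(F)+1,
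\]
so $F$ violates gain-sparsity.
\end{proof}

\subsection{Frameworks with reflection symmetry}

It remains to add up the blocks, using Proposition~\ref{prop:blocks} and Table~\ref{tab:dim}. We call an edge set \emph{$(2,3,\ell)$-gain-tight} if it is $(2,3,\ell)$-gain-sparse and has $2|V(H)|-\ell$ elements.

\begin{theorem}[Schulze and Tanigawa \cite{ST}]\label{thm:reflection}
A $\cC_s$-regular framework $(G,p)$ with quotient gain graph $(H,\psi)$ satisfies $\rank R(G,p)=r_1(H,\psi)+r_2(H,\psi)$.
\end{theorem}

\begin{corollary}\label{cor:reflection}
Such a framework is infinitesimally rigid if and only if $(H,\psi)$ contains both a $(2,3,1)$-gain-tight and a $(2,3,2)$-gain-tight edge set.
\end{corollary}

\begin{proof}
With $n=|V(H)|$ we have $r_\ell(H,\psi)\le2n-\ell$ and $(2n-1)+(2n-2)=2|V(G)|-3$.
\end{proof}

In the preprint version of \cite{ST}, Corollaries~6.5 and~6.10 ask only for $|E(H)|\ge2|V(H)|-1$ in place of the $(2,3,1)$-gain-tight set. That is too weak. Let $H$ be $K_4$ with identity gains, together with one parallel edge of nontrivial gain. It has seven edges, and deleting an edge of the $K_4$ leaves a $(2,3,2)$-gain-tight set. But $G$ consists of two copies of $K_4$ joined by two bars, and is flexible. The rank formulas of \cite{ST} are not affected.

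\subsection{Frameworks with rotational symmetry}

The other two rows of Table~\ref{tab:dim} give the following.

\begin{theorem}[Schulze and Tanigawa \cite{ST}]\label{thm:rotation}
Let $(G,p)$ be a $\Gamma$-regular framework with quotient gain graph $(H,\psi)$. Then
\[
 \rank R(G,p)=\begin{cases} r_1(H,\psi)+r_2(H,\psi)&\text{if }\Gamma=\cC_2,\\ 3\,r_1(H,\psi)&\text{if }\Gamma=\cC_3.\end{cases}
\]
\end{theorem}

Thus Corollary~\ref{cor:reflection} also holds for $\cC_2$. For $\cC_3$ we have $3(2|V(H)|-1)=2|V(G)|-3$, and we recover a result of Schulze.

\begin{corollary}[Schulze \cite{Slaman}]
A $\cC_3$-regular framework is infinitesimally rigid if and only if its quotient gain graph contains a $(2,3,1)$-gain-tight edge set.
\end{corollary}

\section{Extensions}\label{sec:ext}

\subsection{Other Abelian groups}

The order of $\Gamma$ played no part in Lemma~\ref{lem:circuit}. For a nonempty connected $F\subseteq E(H)$, let $\langle F\rangle$ be the group of gains of its closed walks, and put
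\[
 d_\rho(F)=\dim\{S\in T: S^\gamma=\rho(\gamma)S\text{ for all }\gamma\in\langle F\rangle\}.
\]

\begin{theorem}\label{thm:abelian}
Let $\Gamma$ be any finite Abelian point group in the plane, let $T_\rho\ne0$, and let $(G,p)$ be $\Gamma$-regular. Then the rows of $O_\rho(H,\psi,p)$ are independent if and only if $|F|\le2|V(F)|-d_\rho(F)$ for every nonempty connected $F\subseteq E(H)$.
\end{theorem}

\begin{proof}
Again take $p$ general. By the proof of Lemma~\ref{lem:cover}, a component $G_0$ of $G_F$ has stabilizer $\langle F\rangle$. So restriction identifies the $\rho$-symmetric maps on $V(G_F)$ with the maps on $V(G_0)$ that satisfy \eqref{eq:sym} for $\gamma\in\langle F\rangle$. Hence the number $d(F)$ in the proof of Theorem~\ref{thm:block} equals $d_\rho(F)$. As there, \eqref{eq:count} gives necessity, and equality in \eqref{eq:count} for circuits gives sufficiency.
\end{proof}

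For the trivial group this is Laman's theorem. It also covers the blocks $\rho_0$, $\rho_1$ and $\rho_{k-1}$ of every rotation group $\cC_k$, which are treated in \cite{MT,JKT,LS1}, and the three blocks of the dihedral group $\cC_{2v}$ other than the fully symmetric one.

\subsection{Blocks without trivial motions}

Since $\dim T=3$, every Abelian group of order at least four has a character with $T_\rho=0$. For such a character no nonzero $\varphi$ satisfies \eqref{eq:phi}, and our argument does not apply. These blocks do behave differently: the natural counts are not sufficient for the fully symmetric block of $\cC_{2v}$ \cite{JKT}, nor for $\cC_k$ with even $k\ge8$ \cite{LS2}. In particular, we make no claim about the conjecture in \cite{ST} on rotations of arbitrary odd order.

\end{document}
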